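\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NCSym}{\operatorname{NCSym}}
\newcommand{\NCQSym}{\operatorname{NCQSym}}
\newcommand{\FQSym}{\operatorname{FQSym}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\inv}[1]{\left\langle #1\right\rangle}

\title[Short proofs for noncommutative coinvariant algebras]
{Short proofs of degree bounds for noncommutative coinvariant algebras}
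\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coinvariants, noncommuting variables, nilpotence,
quasisymmetric functions, Zimin words}

\begin{document}
\begin{abstract}
Aliniaeifard, Bergeron, Li, and Li proved a nilpotence criterion for
ideals of free algebras that are compatible with restriction, and
estimated the growth of three families of noncommutative coinvariant
algebras. We simplify the proofs of both results.

The criterion, with its original bound and over every field, is
obtained in one paragraph from a single inclusion of ideals, which
those authors use only in a later refinement. Neither an induction
on alphabets nor a recurrence is needed. A separate replacement
argument lowers the bound: when all full-support words are relations,
$2^{n-1}$ becomes a tribonacci number.

For the growth estimates, a sign-reversing involution replaces the
Golod--Shafarevich argument and gives a much stronger conclusion.
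Over every field, the first vanishing degrees are at least exponential
in the number of variables, and the dimensions are at least doubly
exponential.
\end{abstract}
\maketitle

\section{Introduction}

The coinvariant ring of the symmetric group $S_n$ is obtained from a
polynomial ring by setting the symmetric polynomials of positive degree
equal to zero. In characteristic zero it has dimension $n!$ and computes
the cohomology of the flag variety~\cite{Borel53,Chevalley55}. The
dimension of its quasisymmetric counterpart is a Catalan
number~\cite{ABB04}. When the variables do not commute, even finite
dimensionality is not evident. This problem was raised by Aval,
Bergeron, and Li~\cite{ABL10} and recently settled by Aliniaeifard,
Bergeron, Li, and Li~\cite{ABLL26}.

Our purpose is to give shorter proofs of the main theorem
of~\cite{ABLL26}, a nilpotence criterion, and of the asymptotic lower
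bounds that accompany it. Fix a field $\kk$, put
$R_n=\kk\inv{x_1,\ldots,x_n}$, and consider
\[
 C_n=R_n/\inv{\NCSym_n^+},\qquad
 T_n=R_n/\inv{\NCQSym_n^+},\qquad
 \SC_n=R_n/\inv{\FQSym_n^+}.
\]
The ideals are two-sided, and are generated by the positive-degree
symmetric, quasisymmetric, and free quasisymmetric polynomials,
respectively. For a graded quotient $A$ of $R_n$, let $A_+$ be its
positive-degree part and $\nu(A)$ the least $d\geq1$ with $A_d=0$,
or $\infty$ if there is none.

The algebra $C_n$ is finite dimensional exactly when $n!$ is invertible
in $\kk$; this is shown in~\cite[Section 2]{ABLL26} using a theorem of
Bergman and Isaacs~\cite{BI73}. For $T_n$ and $\SC_n$, finiteness over
all fields comes from the criterion. To state it, write $R_S$ for the
free algebra on an alphabet $S$, and $K_S\subseteq R_S$ for the span
of the words that use all of $S$. For $S\subseteq Y$, let
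$\pi_{Y,S}:R_Y\to R_S$ be the homomorphism that fixes $S$ and kills
$Y\setminus S$.

\begin{maintheorem}[{\cite[Theorem 3.3]{ABLL26}}]\label{thm:A}
Let $\kk$ be any field, $X$ a set of $n\geq1$ letters, and
$e_1,\ldots,e_n$ positive integers. For each nonempty $S\subseteq X$,
let $L_S\subseteq R_S$ be a homogeneous two-sided ideal, and assume that
\[
 K_S^{e_{|S|}}\subseteq L_S\subseteq\pi_{Y,S}(L_Y)
 \qquad(\varnothing\ne S\subseteq Y\subseteq X).
\]
Then $A=R_X/L_X$ satisfies
\[
 A_+^{b_n}=0,\qquad b_n=(1+e_1)\cdots(1+e_{n-1})\,e_n.
\]
\end{maintheorem}

The proof in~\cite{ABLL26} has three stages. A lifting lemma takes as
input the conclusion of the theorem for smaller alphabets; a strong
induction on the alphabet then yields the recurrence
$b_n=e_n(1+b_1+\cdots+b_{n-1})$; and the recurrence is solved.
Our proof stays in the one algebra $A$. If $F_s$ is spanned by the
words with at least $s$ distinct letters, then
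\begin{equation}\label{eq:key}
 F_s^{1+e_s}\subseteq F_{s+1}
\end{equation}
follows directly from the hypotheses, and each use of~\eqref{eq:key}
accounts for one factor of $b_n$.

Both the filtration and the inclusion~\eqref{eq:key} are due to the
authors of~\cite{ABLL26}. They record the inclusion, with a one-sentence
justification, at the end of the proof of their Proposition~3.4, where
it extends a special estimate to larger alphabets. What we observe is
that it proves the whole criterion. Thus our proof of
Theorem~\ref{thm:A} removes steps, but does not introduce a new
mechanism. The next two theorems rest on different arguments and
are, to our knowledge, new.

\begin{maintheorem}\label{thm:B}
With the hypotheses of Theorem~\ref{thm:A}, we have $A_+^{\beta_n}=0$,
where
\[
 \beta_{-2}=\beta_{-1}=0,\qquad \beta_0=1,\qquad
 \beta_s=e_s(\beta_{s-1}+\beta_{s-2}+\beta_{s-3})\quad(1\leq s\leq n).
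\]
\end{maintheorem}

Comparing the two recurrences shows that $\beta_n\leq b_n$, with strict
inequality for $n\geq4$. When every $e_s$ is $1$, the numbers
$\beta_1,\beta_2,\ldots$ are the tribonacci numbers
$1,2,4,7,13,24,\ldots$. For this case, the bound $7\cdot2^{n-4}$ is
obtained in~\cite[Proposition 3.4]{ABLL26} by extending the field and
calculating with cubic relations, and~\cite[Question 7.3]{ABLL26} asks
whether it is always attained. Theorem~\ref{thm:B} needs no such
calculation, and shows that it is not attained for any $n\geq5$.

The largest simplification concerns growth. Theorems~5.2 and~5.4
of~\cite{ABLL26} give
\begin{equation}\label{eq:old}
\begin{aligned}
 \nu(C_n)&\geq(1-o(1))n^5\log n,
 &\log\dim C_n&\geq(1-o(1))n^5(\log n)^2,\\
 \nu(D_n)&\geq(1-o(1))n\log n,
 &\log\dim D_n&\geq(1-o(1))n(\log n)^2,
\end{aligned}
\end{equation}
the first line in characteristic zero and the second for $D=T,\SC$.
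The proofs apply the Golod--Shafarevich inequality and estimate the
resulting series. For $C_n$ they also use a normal basis, an equivariant
resolution, and a character calculation. One substitution of variables
replaces all of this.

\begin{maintheorem}\label{thm:C}
Let $n\geq2$, $k=\lfloor n/2\rfloor$, and $D=C$, $T$, or $\SC$.
Over every field,
\[
 \nu(D_n)\geq2^k,\qquad \dim D_n\geq2^{2^{k-1}}.
\]
\end{maintheorem}

This implies all four estimates in~\eqref{eq:old}. It also shows that
the bound in Theorem~\ref{thm:A} cannot be made subexponential, even
when every $e_s$ is $1$.

Section~\ref{sec:words} recalls the three families of relations.
Section~\ref{sec:upper} proves Theorems~\ref{thm:A} and~\ref{thm:B}
and applies them to coinvariants. Section~\ref{sec:lower} proves
Theorem~\ref{thm:C}, and Section~\ref{sec:questions} lists some
remaining problems. None of the proofs depends on a cited result.

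\section{Words and invariants}\label{sec:words}

The \emph{support} of a word is the set of its letters, and a
\emph{factor} is a block of consecutive letters. We denote the empty
word by $1$, and use the same symbol for a word and for its class in
a quotient. Every letter has degree one, so a graded quotient $A$
satisfies $A_+^d=0$ exactly when $\nu(A)\leq d$.

Two words $x_{i_1}\cdots x_{i_d}$ and $x_{j_1}\cdots x_{j_d}$ have the
same \emph{order type} if
\[
 i_p<i_q\iff j_p<j_q\qquad\text{for all }p,q.
\]
The \emph{standardization} of a word is the permutation obtained by
numbering the occurrences of $x_1$ from left to right, then those of
$x_2$, and so forth. A polynomial in $R_n$ belongs to $\NCQSym_n$ if
the coefficient of a word depends only on its order type~\cite{BZ09}.
It belongs to $\FQSym_n$ if the coefficient depends only on the
standardization~\cite{DHT02}, and to $\NCSym_n$ if it depends only on
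the orbit under permutations of the variables.

Words of the same order type lie in the same orbit and have the same
standardization. Hence $\NCQSym_n$ contains both $\NCSym_n$ and
$\FQSym_n$, and there are graded surjections
\begin{equation}\label{eq:surjections}
 C_n\twoheadrightarrow T_n,\qquad \SC_n\twoheadrightarrow T_n.
\end{equation}

\section{Restriction and nilpotence}\label{sec:upper}

\subsection{The criterion}
Keep the hypotheses of Theorem~\ref{thm:A}. For $s\geq0$ and
$S\subseteq X$, define two ideals of $A$:
\begin{align*}
 F_s&=\text{the span of the words with at least $s$ distinct letters},\\
 N_S&=\text{the span of the words with a letter outside $S$}.
\end{align*}
Thus $F_1=A_+$, the ideal $N_S$ is the image of $\ker\pi_{X,S}$, and
$N_X=0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $|S|=s\geq1$. The map $\pi_{X,S}$ sends each word with at least
$s$ distinct letters to zero or to a word with support $S$. It
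therefore sends a product of $e_s$ such words into
$K_S^{e_s}\subseteq\pi_{X,S}(L_X)$, so this product lies in
$L_X+\ker\pi_{X,S}$. In other words,
\begin{equation}\label{eq:escape}
 F_s^{e_s}\subseteq N_S\qquad\text{whenever }|S|=s.
\end{equation}
Given a word $u$ with at least $s$ distinct letters, take $S$ to
consist of $s$ of them. Then
$uF_s^{e_s}\subseteq uN_S\subseteq F_{s+1}$. Hence
$F_s^{1+e_s}\subseteq F_{s+1}$, and
\[
 A_+^{b_n}=F_1^{(1+e_1)\cdots(1+e_{n-1})e_n}
 \subseteq F_n^{e_n}\subseteq N_X=0.\qedhere
\]
\end{proof}

\begin{remark}
Only the restrictions from $Y=X$ were used, and we used neither
homogeneity nor division in $\kk$. The theorem thus holds for arbitrary
two-sided ideals over any commutative ring, if $A_+$ is read as the
span of the nonempty words.
\end{remark}

\subsection{A three-term bound}
In the preceding proof, a prefix stores $s$ letters while the rest
of the word produces a new one. We can save space by storing letters
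at both ends. A two-sided context is also used, for three letters,
in~\cite[Proposition 3.4]{ABLL26}. Here we keep two overlapping contexts
and show that one of them can be filled.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $d_j=\beta_{j-1}+\beta_{j-2}+\beta_{j-3}$, so that
$\beta_j=e_jd_j$ and $\beta_0\leq\beta_1\leq\cdots\leq\beta_n$.
We prove by induction that $A_+^{d_j}\subseteq F_j$ for $1\leq j\leq n$.
By~\eqref{eq:escape}, this inclusion implies
\begin{equation}\label{eq:both}
 A_+^{\beta_j}\subseteq F_j\cap N_S\qquad\text{whenever }|S|=j,
\end{equation}
which for $j=n$ is the theorem. Note that~\eqref{eq:both} also holds
for $j=0$.

The case $j=1$ is trivial, and $j=2$ is~\eqref{eq:key}, since
$d_2=1+e_1$. Let $2\leq s<n$ and assume the claim for $j\leq s$.
Say that a word of length $d_{s+1}$ \emph{survives} if its class is
not in $F_{s+1}$. We must show that no word survives.

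Consider a factor of length $\beta_j$ in a surviving word, where
$0\leq j\leq s$. By~\eqref{eq:both} and homogeneity, this factor equals
in $A$ a linear combination of words of the same length, each with at
least $j$ distinct letters. For any given $j$-element set, it also
equals a combination of words of the same length, each with a letter
outside that set. In either expansion, some term gives a surviving word
when substituted for the factor. We can therefore \emph{overwrite} the
factor so that it has either one of these properties and the word
still survives.

Divide the $d_{s+1}$ positions into consecutive, possibly empty,
intervals $P,Q,M,Q',P'$, with
\[
 |P|=|P'|=\beta_{s-2},\qquad
 |Q|=|Q'|=\beta_{s-1}-\beta_{s-2},\qquad
 |M|=\beta_s-|Q|.
\]
In every surviving word,
\begin{equation}\label{eq:contexts}
 \text{each of $P\cup Q\cup P'$ and $P\cup Q'\cup P'$ carries fewer
 than $s$ distinct letters.}
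\end{equation}
Indeed, the complement of either set is an interval of length
$\beta_s$. If the set carried $s$ distinct letters, we could overwrite
its complement to obtain one more, giving a surviving word in $F_{s+1}$.

Now suppose that some word survives, and overwrite four times.
\begin{enumerate}
\item Make $Q'\cup P'$ carry all letters of some $(s-1)$-element set $U$.
\item Make $P\cup Q$ carry a letter $x\notin U$. By~\eqref{eq:contexts},
$x$ does not occur in $P$, so it occurs in $Q$.
\item Make $P$ carry all letters of some $(s-2)$-element set $E$.
By~\eqref{eq:contexts}, $E\subseteq U$; write $U=E\cup\{y\}$.
As $E\cup\{x,y\}$ has $s$ elements, \eqref{eq:contexts} shows that
$y$ does not occur in $P'$, so it occurs in $Q'$.
\item Make $P'$ carry a letter $z\notin E$.
\end{enumerate}
In the resulting word, $P\cup Q\cup P'$ carries $E\cup\{x,z\}$ and
$P\cup Q'\cup P'$ carries $E\cup\{y,z\}$. Since $x,y,z\notin E$ and
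$x\ne y$, one of these sets has $s$ elements.
This contradicts~\eqref{eq:contexts}.
\end{proof}

\subsection{Quasisymmetric and standardized coinvariants}
For completeness, we check the hypotheses for $T_n$ and $\SC_n$,
following~\cite[Sections 3.2 and 3.3]{ABLL26}.

\begin{corollary}\label{cor:upper}
Over every field, $\nu(T_n)\leq2^{n-1}$ for $n\geq1$ and
$\nu(\SC_n)\leq8\cdot3^{n-3}$ for $n\geq3$. Moreover,
\[
 \nu(T_n)=O(1.84^n),\qquad \nu(\SC_n)=O(2.92^n).
\]
\end{corollary}
\begin{proof}
Define the relations on each subalphabet using the induced order.
Restriction sends the sum of the words on $Y$ with a given order type,
or a given standardization, to the corresponding sum on $S$. Thus
$\pi_{Y,S}(L_Y)=L_S$ for both families.

A word with support $S$ is the only word on $S$ of its order type.
For $T_n$ we may therefore take every $e_s$ equal to $1$.

For $\SC_n$, let $u,v$ have support $S$, and visit the positions of
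$uv$ in the order in which standardization numbers them. At each of
the $|S|-1$ changes of letter, the tour moves left, from $v$ to $u$.
In any word with the same standardization, the letters weakly increase
along the tour and strictly increase at each leftward move. The only
such word on $S$ is $uv$. Hence $uv$ is a relation, and $e_s=2$ is
allowed. We may take $e_1=e_2=1$: on one letter, that letter is a
relation, and on two letters $x<y$, the relations $x+y$ and $yx$ kill
degree two.

Theorem~\ref{thm:A} gives the first two bounds. Theorem~\ref{thm:B}
gives the others, because $t^3>e(t^2+t+1)$ for $(e,t)=(1,1.84)$ and
$(e,t)=(2,2.92)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We map $T_n$ onto a monomial algebra. Its basis consists of the words
in which every nonempty factor contains some letter exactly once.
These words are well known as the conflict-free colorings of points
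with respect to intervals~\cite{ELRS03,Smorodinsky10}, and they include
the Zimin words $z_1$, $z_1z_2z_1$,
$z_1z_2z_1z_3z_1z_2z_1,\ldots$~\cite{Zimin84}. The map applies the
substitution $x_1\mapsto t$, $x_2\mapsto-t$, used for two variables
in~\cite[Corollary 4.3]{ABLL26}, to many pairs at once.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By~\eqref{eq:surjections}, it suffices to treat $T_n$. Define a graded
surjective homomorphism $\varphi:R_n\to\kk\inv{z_1,\ldots,z_k}$ by
\[
 \varphi(x_{2i-1})=z_i,\qquad \varphi(x_{2i})=-z_i
 \qquad(1\leq i\leq k),
\]
with $\varphi(x_n)=0$ if $n$ is odd.

Let $f\in\NCQSym_n^+$, and let $v$ be a word in which some $z_i$ occurs
exactly once. Each word $w$ with $\varphi(w)=\pm v$ has exactly one
position occupied by $x_{2i-1}$ or $x_{2i}$. Exchanging these two letters
is an involution without fixed points on the set of such $w$. It negates
$\varphi(w)$. It also preserves the order type, since the two letters
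are consecutive and occur nowhere else in $w$. The contributions of
these words therefore cancel in pairs, and $v$ has coefficient zero
in $\varphi(f)$.

It follows that $\varphi$ induces a graded surjection
\[
 T_n\twoheadrightarrow Z_k:=\kk\inv{z_1,\ldots,z_k}\big/
 \inv{\text{nonempty words in which no letter occurs exactly once}}.
\]
Define sets of words by $W_0=\{1\}$ and
$W_j=W_{j-1}\cup W_{j-1}z_jW_{j-1}$. A factor of a word in $W_j$ either
contains $z_j$ exactly once or is a factor of a word in $W_{j-1}$.
Thus no word of $W_k$ has a defining relation of $Z_k$ as a factor,
and $W_k$ is linearly independent in $Z_k$. Finally, $W_k$ contains a
word of length $2^k-1$, and $|W_k|\geq2^{2^{k-1}}$ because $|W_1|=2$
and $|W_j|\geq|W_{j-1}|^2$.
\end{proof}

For example, $x_1x_3x_1$ maps to $z_1z_2z_1$ and so is nonzero in $T_4$.
This agrees with the value $\nu(T_4)=4$ computed
in~\cite[Section 5.1]{ABLL26}.

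\begin{corollary}\label{cor:order}
For $D=T$ or $\SC$, over every field,
\[
 \log\nu(D_n)=\Theta(n),\qquad \log\log\dim D_n=\Theta(n).
\]
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:C} and Corollary~\ref{cor:upper} with the
inequality $\dim D_n\leq n^{\nu(D_n)}$, which holds for $n\geq2$ by
counting the words of length less than $\nu(D_n)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:C} supersedes the asymptotic lower bounds
of~\cite{ABLL26}, but not its numerical bounds in small rank.
For instance, the Golod--Shafarevich calculation there gives
$\nu(C_{10})\geq2455$ in characteristic zero, while
Theorem~\ref{thm:C} gives only $32$.
\end{remark}

\section{Further questions}\label{sec:questions}

Corollary~\ref{cor:order} determines the type of growth for two of the
three families, but not its rate. In this section $\kk$ has
characteristic zero.

\begin{question}
Let $m_n$ be the largest value of $\nu(R_X/L_X)$ under the hypotheses
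of Theorem~\ref{thm:A} with $e_1=\cdots=e_n=1$. What is the exponential
growth rate of $m_n$?
\end{question}

Theorems~\ref{thm:B} and~\ref{thm:C} place every limit point of
$m_n^{1/n}$ between $\sqrt2$ and $1.84$.

\begin{question}
Is $\nu(T_n)$ the largest product of positive integers with sum $n$?
\end{question}

These products begin $1,2,3,4,6,9$. The first five are the values
computed in~\cite[Section 5.1]{ABLL26}, and Theorem~\ref{thm:C} together
with~\cite[Remark 3.6]{ABLL26} gives $8\leq\nu(T_6)\leq9$.

\begin{question}
Does $\nu(C_n)$ grow faster than every exponential function of $n$?
\end{question}

Our lower bound passes through $T_n$, so by Corollary~\ref{cor:upper}
a positive answer would require a different quotient of $C_n$.

\end{document}
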